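# Informational Substitutes by Accounting: A Short Proof that Traders Rush

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Waggoner showed that when signals are strict, strong informational substitutes, traders in a prediction market reveal their information immediately in every Bayes-Nash equilibrium. We give a short proof. Each trader can secure the marginal value of her signal by reporting truthfully once and leaving. These amounts add up to the most the market can pay, so every bound is tight, and the theorem follows from tightness. The proof uses no induction and drops the original distinguishability hypothesis. It also identifies a necessary exception: a trader need not rush when the next arrival holds no new signal.

We then examine the converse and the companion theorem for complements. Both need repairs. We give counterexamples and prove corrected versions.

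## 1 Introduction and Overview

### 1.1 Motivation and challenge

A forecaster has private evidence about an election and several chances to bet on it. If she waits, a rival with similar evidence may take her profit. If she bets now, she may help a rival whose evidence is useful only in combination with hers. When should she trade?

Chen and Waggoner [CW] answered this question in terms of *informational substitutes*: signals whose marginal value falls as more becomes known. Their main theorem says that under substitutes, every equilibrium is "all-rush". Each trader reveals what she knows before the next trader enters.

The difficulty is that traders can return in any order, randomize, and bluff. The proof in [CW], the only general one we know of, runs a backward induction over the turns. It tracks what each price reveals, and compares a trader's profit from two successive trades with her profit from one. We show that none of this analysis of future play is needed.

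### 1.2 This paper: summary and contributions

This paper has three parts. Theorem numbers attached to [CW] refer to the version of March 2017.

**1.** We reprove the main theorem, [CW, Theorem 3.1.1]. Call a trader *redundant* if every signal she holds is held by some earlier arrival.

> **Theorem (Informal).** Under strict, strong substitutes, in every Bayes-Nash equilibrium of every market, each trader earns her marginal contribution to the earlier arrivals. She reports truthfully before the next trader enters, unless that trader is redundant.

The exception is not stated in [CW], but the theorem is false without it (Example 3.1.1). It never arises when each trader has a signal of her own. The proof is self-contained and occupies Section 3.1.

**2.** We examine the converse, [CW, Theorem 3.1.2]. Its proof assumes that a trader's final report reveals her signal even after someone else has deviated. We call such equilibria *legible*.

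> **Theorem (Informal).** If signals are distinguishable and are not strong substitutes, some three-turn market has no legible all-rush equilibrium.

Distinguishability does not imply legibility, and the extra condition cannot simply be removed. We give distinguishable signals that are not strong substitutes, yet have an all-rush perfect Bayesian equilibrium in every market without redundant traders, whatever the trading order.

**3.** We examine complements. The "all-delay" theorem, [CW, Theorem 3.1.3], is false as stated, already with two traders and three turns. After the hypothesis is corrected, our accounting argument determines the payoffs of legible equilibria for every trading order. We obtain all-delay behavior only for a restricted class of orders, for which we also prove a converse.

### 1.3 Outline

Section 2 gives the definitions. Section 3 treats substitutes, Section 4 treats complements, and Section 5 concludes. Appendix A discusses earlier work and credits the ideas we borrow. Appendix B contains the longer examples, on which none of our theorems depends.

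## 2 Definitions and Foundations

The model and the definitions in this section are those of [CW].

### 2.1 Setting: signals and their value

**Signals.** An event $E$ and base signals $A_1,\dots,A_m$ take finitely many values and have a common prior. Each base signal is nontrivial: with positive probability it changes the posterior on $E$ even when all the others are known. A *signal* is a random variable computed from the base signals and independent randomness. We write $X\vee Y$ for the pair $(X,Y)$, and $p_X$ for the posterior on $E$ given $X$.

The *subsets lattice* $\mathcal L$ consists of the signals that list some subset of the base signals. Its join is union, its meet $\wedge$ is intersection, and $\bot$ is the empty set. For $A\in\mathcal L$ we write:

- $X\preceq A$ if $X$ is a garbling, that is, a randomized function, of $A$;
- $A\preceq X$ if $X$ determines $A$ almost surely;
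- $X\equiv A$ if both hold, in which case $p_X=p_A$.

Within $\mathcal L$, the relation $\preceq$ is inclusion.

**Value.** Fix a strictly proper scoring rule $S$. This means that if $E$ has distribution $p$, then $\mathbb E\,S(q,E)$ is maximized uniquely at $q=p$. The value of $X$ and the marginal value of $B$ given $X$ are
$$\mathcal V(X)=\mathbb E\,S(p_X,E),\qquad \mathcal V(B\mid X)=\mathcal V(X\vee B)-\mathcal V(X).$$

**Fact 2.1.1.** *If a report $r$ is a randomized function of $X$, then $\mathbb E\,S(r,E)\le\mathcal V(X)$, with equality only if $r=p_X$ almost surely.*

*Proof.* Given $X$ and $r$, the distribution of $E$ is $p_X$. Apply strict properness. ∎

### 2.2 Substitutes and complements

**Definition 2.2.1.** The signals are *strong substitutes* if
$$\mathcal V(B\mid X)\ \ge\ \mathcal V(B\mid A)\qquad\text{whenever } A,B\in\mathcal L \text{ and } A\wedge B\preceq X\preceq A .$$
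They are *strong complements* if the reverse inequality always holds. Either property is *strict* if the inequality is strict whenever $A$ and $B$ are incomparable and $X\not\equiv A$.

The signals are *distinguishable* if $p_A$ determines $A$ for every $A\in\mathcal L$.

### 2.3 Prediction markets

A *market* has traders $1,\dots,n$, where trader $i$ privately observes some $B_i\in\mathcal L$. A fixed order assigns the turns $1,\dots,T$ to traders. Everyone has a turn, and nobody has two in a row.

The opening price is $p^0=p_\bot$. At turn $t$, the trader $i$ who moves sees the history $H^{t-1}=(p^1,\dots,p^{t-1})$. She chooses a price $p^t$ as a randomized function of $H^{t-1}\vee B_i$, and is eventually paid
$$S(p^t,E)-S(p^{t-1},E).$$
She *passes* if $p^t=p^{t-1}$. She is *truthful* if $p^t=p_{H^{t-1}\vee B_i}$ almost surely.

In a *Bayes-Nash equilibrium* (BNE), no trader can increase her expected earnings by changing strategy. A *perfect Bayesian equilibrium* (PBE) is a BNE in which play is also optimal after every history, given the traders' beliefs. Beliefs follow Bayes' rule where it applies. After an unexpected report, beliefs about the deviator's signal are arbitrary.

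For a given equilibrium, let $U_i$ be trader $i$'s expected earnings and let $s_t=\mathbb E\,S(p^t,E)$.

These numbers are finite even if $S$ is unbounded. Scores are bounded above and passing secures zero, so each $U_i$ is finite. Suppose $t$ were the first turn with $s_t=-\infty$. If $t=T$, the $U_i$ would sum to $-\infty$. Otherwise the next trader could earn $+\infty$ by reporting truthfully and then passing.

## 3 Substitutes and "all-rush"

### 3.1 The main theorem

Number the traders in order of their first turns. Put $K_0=\bot$ and $K_i=B_1\vee\dots\vee B_i$, so that trader $i$ is redundant when $B_i\preceq K_{i-1}$.

**Definition 3.1.1.** Trader $i<n$ *rushes* if she is truthful at some turn before the first turn of trader $i+1$. Trader $n$ rushes if she is truthful at some turn. A profile is *all-rush* if every trader rushes.

The proof uses just one kind of deviation.

**Lemma 3.1.1.** *In a BNE, suppose trader $i$ moves at turn $t$.*

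*(a) Her expected earnings from turn $t$ on are at least $\mathcal V(H^{t-1}\vee B_i)-s_{t-1}$, which is nonnegative.*

*(b) If her expected earnings after turn $t$ are zero, she is truthful at $t$.*

*Proof.* She can follow her strategy before $t$, report truthfully at $t$, and pass afterward. This leaves her earlier earnings unchanged and then pays the amount in (a). That amount is nonnegative by Fact 2.1.1.

In case (b), her earnings from $t$ on are $s_t-s_{t-1}$. So (a) gives $s_t\ge\mathcal V(H^{t-1}\vee B_i)$, and she is truthful by Fact 2.1.1. ∎

**Theorem 3.1.1.** *Let the signals be strict, strong substitutes. In every BNE of every market,*
$$U_i=\mathcal V(K_i)-\mathcal V(K_{i-1})\quad\text{for all } i,$$
*and trader $i$ rushes unless $i<n$ and trader $i+1$ is redundant. In particular, if no trader is redundant, every BNE is all-rush.*

*Proof.* Let $H_i$ and $q_i$ be the history and the price just before trader $i$'s first turn. Let $q_{n+1}$ be the closing price.

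**Each trader has a guarantee.** Put $X_i=H_i\vee(K_{i-1}\wedge B_i)$. Only earlier arrivals have contributed to $H_i$, so $K_{i-1}\wedge B_i\preceq X_i\preceq K_{i-1}$. Also, $X_i\vee B_i$ carries the same information as $H_i\vee B_i$. Applying Lemma 3.1.1(a), Fact 2.1.1 and substitutes in turn,
$$U_i\ \ge\ \mathcal V(X_i\vee B_i)-\mathbb E\,S(q_i,E)\ \ge\ \mathcal V(B_i\mid X_i)\ \ge\ \mathcal V(B_i\mid K_{i-1})\ =\ \mathcal V(K_i)-\mathcal V(K_{i-1}).\tag{1}$$

**The guarantees exhaust the budget.** Payments telescope, so Fact 2.1.1 gives
$$\sum_i U_i\ =\ \mathbb E\,S(q_{n+1},E)-\mathcal V(\bot)\ \le\ \mathcal V(K_n)-\mathcal V(\bot).\tag{2}$$
The right side of (2) is the sum of the right sides of (1). Hence every inequality in (1) and (2) is an equality. This proves the formula for $U_i$. By Fact 2.1.1, it also gives $q_i=p_{X_i}$ and $q_{n+1}=p_{K_n}$.

If trader $i$ is not redundant, then $X_i\equiv K_{i-1}$. This follows from strictness when $K_{i-1}$ and $B_i$ are incomparable, and from the definition of $X_i$ when $K_{i-1}\preceq B_i$. Thus $q_i=p_{K_{i-1}}$.

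**Nothing is left to wait for.** Suppose $i=n$ or trader $i+1$ is not redundant, so that $q_{i+1}=p_{K_i}$. From the first turn of trader $i+1$ on, the market pays $\mathcal V(K_n)-\mathcal V(K_i)$ in expectation. This is exactly $\sum_{j>i}U_j$, so traders $1,\dots,i$ together earn zero from then on. By Lemma 3.1.1(a) none of them earns less than zero, so each earns zero. (For $i=n$ there are no such turns.)

By Lemma 3.1.1(b), trader $i$ is truthful at her last turn before trader $i+1$ enters, or before the market closes if $i=n$. ∎

**Example 3.1.1 (The exception is necessary).** Take two base signals that are distinguishable strict, strong substitutes, such as those of Example B.1. Alice holds both, Bob holds $A_1$, and the order is Alice, Bob, Alice. Alice reports $p_{A_1}$ and later $p_{A_1\vee A_2}$, while Bob always passes.

Alice collects the entire budget, and the price Bob faces already equals his posterior. So this is a BNE. By nontriviality, Alice does not rush.

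### 3.2 The converse

**Definition 3.2.1.** A profile is *legible* if, after every history on or off the path of play, a trader's signal can be recovered from that history and her final report.

In a PBE, a trader's final report is her belief. It therefore lies in the convex hull of the posteriors $p_{a_1,\dots,a_m}$ compatible with her signal. If these hulls are disjoint for different values of each trader's signal, every PBE is legible. This holds, for example, when the posteriors $p_{a_1,\dots,a_m}$ are affinely independent.

The next argument is that of [CW, Theorem 3.1.2], with the needed assumption made explicit.

**Theorem 3.2.1.** *If the signals are distinguishable and are not strong substitutes, there is a three-turn market without redundant traders in which no legible BNE is all-rush.*

*Proof.* Choose $A\wedge B\preceq X\preceq A$ with $\mathcal V(B\mid X)<\mathcal V(B\mid A)$. Then $A$ and $B$ are incomparable, since otherwise the two sides would be equal. Give $A$ to Alice and $B$ to Bob, and use the order Alice, Bob, Alice.

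In an all-rush profile, Alice reports $p_A$, which reveals $A$, and Bob reports $p_{A\vee B}$. So Alice earns at most
$$\mathcal V(A\vee B)-\mathcal V(\bot)-\mathcal V(B\mid A).$$

Suppose instead that she draws $X$ and reports $p_X$. Bob's report is then a randomized function of $X\vee B$, so he earns at most $\mathcal V(B\mid X)$. By legibility Alice learns $B$ and can close at $p_{A\vee B}$. She earns at least
$$\mathcal V(A\vee B)-\mathcal V(\bot)-\mathcal V(B\mid X),$$
which is strictly more. ∎

Example B.2 shows that the theorem fails without legibility, even for PBE and even if longer trading orders are allowed.

## 4 Complements and "all-delay"

In this section, number the traders by their last turns $\ell_1<\dots<\ell_n$. Put $\ell_0=0$, and define $K_i$ using this numbering. A profile is *all-delay* if no trader $i\ge2$ reveals information until after turn $\ell_{i-1}$.

[CW, Theorem 3.1.3] asserts that every PBE is all-delay when the signals are distinguishable strict, strong complements. Example B.3 refutes this. In the order Alice, Bob, Alice, strong complements say that full revelation is Alice's worst opening. Delay requires silence to be her best opening, and partial revelation may beat both.

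### 4.1 A corrected delay theorem

The following condition is essentially the inequality invoked in the proof of [CW, Theorem 3.1.3].

**Definition 4.1.1.** The signals are *anchored complements* if
$$\mathcal V(B\mid X)\ \ge\ \mathcal V(B\mid C)\qquad\text{whenever } A,B,C\in\mathcal L,\ \ A\wedge B=\bot,\ \ C\preceq X\preceq A .$$
The property is *strict* if the inequality is strict whenever $B\ne\bot$ and $X\not\equiv C$.

Call a trading order *tight* if no trader $k$ has a turn strictly between $\ell_{k-1}$ and $\ell_k$. Examples are Alice, Bob, Alice and $n,\dots,2,1,2,\dots,n$.

**Theorem 4.1.1.** *Let the signals be anchored complements, and let the traders hold disjoint nonempty sets of base signals. In every legible BNE, $U_i=\mathcal V(K_i)-\mathcal V(K_{i-1})$ for all $i$. If the complements are strict and the order is tight, the equilibrium is all-delay.*

*Proof.* Suppose that
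$$H^{\ell_{k-1}}\equiv K_{k-1}\quad\text{and}\quad p^{\ell_{k-1}}=p_{K_{k-1}},\tag{3}$$
as is true for $k=1$. Any trader $i\ge k$ can follow her strategy through turn $\ell_{k-1}$, pass until $\ell_i$, and then report her posterior. The history $X$ she would face at $\ell_i$ is a garbling of the other traders' signals. By legibility it determines $K_{i-1}$. So her equilibrium earnings after $\ell_{k-1}$ are at least
$$\mathcal V(B_i\mid X)\ \ge\ \mathcal V(B_i\mid K_{i-1})=\mathcal V(K_i)-\mathcal V(K_{i-1}).$$
These guarantees sum to $\mathcal V(K_n)-\mathcal V(K_{k-1})$, the most the market can still pay. Hence they all hold with equality. Taking $k=1$ proves the first claim.

If the order is tight, trader $k$'s deviation changes nothing before $\ell_k$. Strictness then gives $H^{\ell_k-1}\equiv K_{k-1}$ in the equilibrium itself, so the turns between $\ell_{k-1}$ and $\ell_k$ reveal nothing. At $\ell_k$ she reports $p_{K_k}$ by Lemma 3.1.1(b), and legibility gives (3) for $k+1$. By induction, each trader reveals information only at her last turn. ∎

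### 4.2 The converse

**Theorem 4.2.1.** *If the signals are not anchored complements, some market with disjoint nonempty holdings and a tight order has no legible all-delay BNE.*

*Proof.* Take $A,B,C,X$ as in Definition 4.1.1 with $\mathcal V(B\mid X)<\mathcal V(B\mid C)$. Then $B\neq\bot$ and $A\neq C$. Give $C$ to Carol, the rest of $A$ to Alice, and $B$ to Bob. Use the order Carol, Alice, Bob, Alice, omitting Carol if $C=\bot$.

In a legible all-delay BNE, Carol reports $p_C$ and thereby reveals $C$. Alice then reveals nothing. By Lemma 3.1.1(a), Bob earns at least $\mathcal V(B\mid C)$, so Alice earns at most $\mathcal V(A\vee B)-\mathcal V(C)-\mathcal V(B\mid C)$.

Alice knows $A$ after Carol's turn. She can instead report $p_X$, learn $B$ from Bob's report, and close at $p_{A\vee B}$. This earns at least $\mathcal V(A\vee B)-\mathcal V(C)-\mathcal V(B\mid X)$, which is more. ∎

The converse stated in [CW, Theorem 3.1.4] asks only for some market with no all-delay PBE, and it permits shared signals. In that form it holds for every information structure. Give all the base signals to both Alice and Bob, in the order Alice, Bob, Alice. By Lemma 3.1.1(a), Alice earns the whole budget, which is positive. If she revealed nothing at her first turn, the same lemma would give the whole budget to Bob.

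## 5 Discussion and Future Work

**Why substitutes are the easy case.** Under substitutes, a trader secures her share by acting at once, so later reactions are irrelevant to her guarantee. The other three theorems involve a trader who waits to learn from someone else's report. That is why they depend on behavior off the equilibrium path and Theorem 3.1.1 does not.

**Open questions.** We have not found a natural condition that gives all-delay for every trading order. We also have not determined whether the converse for substitutes can be recovered without legibility by introducing redundant traders.

## Appendix A Related Work

**Information in markets.** Market scoring rules are due to Hanson [H]. Ostrovsky [O] gave conditions under which strategic traders eventually aggregate their information. For the logarithmic rule, Chen et al. [C+] showed that conditionally independent signals lead to immediate revelation. Gao, Zhang and Chen [GZC] showed that independent signals lead to delay. The general definitions and the main theorem are due to [CW].

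**Closest arguments.** The deviation in Lemma 3.1.1 appears in the proof of [CW, Theorem 3.1.1]. The constant-sum view of the Alice–Bob–Alice market is used in [CW], [KS1] and [ACWX]. Kong and Schoenebeck [KS2, Section 4.4] give a short proof that immediate revelation is *an* equilibrium of that market, for the logarithmic rule and conditionally independent signals. Vectors of marginal contributions are classical in cooperative game theory [S]. Our contribution is to apply the deviation to all traders at once, and to read the structure of *every* equilibrium from the resulting equalities.

**Concealment and partial revelation.** Both [KS1] and [ACWX] note that Bob's report can fail to reveal his signal. That partial revelation can be optimal for Alice was shown in [KS1]. Examples B.2 and B.3 build on these observations. Earlier versions of [CW] used more restrictive definitions, and our examples address the March 2017 statements.

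## Appendix B Examples

All three examples use the same information structure. The base signals $\alpha\in\{\pm5\}$ and $\beta\in\{\pm1\}$ are independent and uniform. The event $E\in\{\pm7\}$ satisfies $\mathbb E[E\mid\alpha,\beta]=\alpha+\beta$. These signals are nontrivial and distinguishable. We identify a distribution on two points with its mean.

For a differentiable, strictly convex $G$ on $[-7,7]$, use the strictly proper rule
$$S(q,e)=G(q)+G'(q)(e-q).$$
Under belief $z$, the report $q$ has expected score $S(q,z)$. Its loss $D(q,z)=G(z)-S(q,z)$ increases as $q$ moves away from $z$. Put
$$F_d(x)=\tfrac12\big[G(x+d)+G(x-d)\big]-G(x).$$
For garblings $X\preceq\alpha$ and $Y\preceq\beta$,
$$\mathcal V(\beta\mid X)=\mathbb E\,F_1\big(\mathbb E[\alpha\mid X]\big),\qquad \mathcal V(\alpha\mid Y)=\mathbb E\,F_5\big(\mathbb E[\beta\mid Y]\big).$$
Only these quantities need to be checked in Definitions 2.2.1 and 4.1.1.

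### Example B.1: the hypotheses can be met

If $G(x)=300x^2-x^4$, then $F_d(x)=\text{const}-6d^2x^2$, and the signals are strict, strong substitutes. If $G(x)=x^2+x^4$, then $F_d(x)=\text{const}+6d^2x^2$, and they are strict anchored complements.

### Example B.2: all-rush without substitutes

Let $G(x)=x^2+(x-1)^2(x-2)^2$ on $(1,2)$, and $G(x)=x^2$ elsewhere. This function is differentiable and strictly convex, and $D(q,z)=(q-z)^2$ when $q,z\notin(1,2)$.

Garble $\alpha$ to a signal $X$ with posterior means $\pm\frac32$. Then $\mathcal V(\beta\mid X)=\frac{31}{32}<1=\mathcal V(\beta\mid\alpha)$, so the signals are not strong substitutes. We show that every market without redundant traders nevertheless has an all-rush PBE.

**Strategies and beliefs.** First let Alice hold $\alpha$ and Bob hold $\beta$, with any trading order. Let $x$ be Bob's current mean for $\alpha$, and $y$ be Alice's current mean for $\beta$. Both start at $0$. Alice always reports $\alpha+y$, and Bob always reports $x+\beta$. Beliefs change as follows.

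- If Alice reports $q$ with $|q|\ge4$, then $x$ becomes the point of $[-5,5]$ nearest to $q-y$. Note that then $|x|\ge3$.
- If Alice reports $q$ with $|q|<4$, which she is never meant to do, then $x$ becomes $q-\beta$. Call Bob *credulous* until her next report. His prescribed move is now to pass.
- If Bob reports $q$ and is not credulous, then $y$ becomes the point of $[-1,1]$ nearest to $q-x$. If he is credulous, $y$ is unchanged.

These updates agree with Bayes' rule wherever it applies. On the path of play every report is truthful, so the profile is all-rush.

**Optimality.** We claim that at any turn of Alice, or of a non-credulous Bob, the mover's best continuation payoff is the immediate gain from a truthful report. This is clear at the mover's last turn. Proceeding backward, it suffices to show that the loss $D$ from any report $q$ is at least the gain available at the mover's next turn.

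- *Alice reports $|q|<4$.* Bob passes and she learns nothing. Her next gain equals her loss.
- *Alice reports $|q|\ge4$.* She loses $(q-y-\alpha)^2$. Bob reports $x+\beta\notin(1,2)$, which reveals $\beta$. Her next gain is $(x-\alpha)^2$. This is no larger, because $x$ is the projection of $q-y$ onto an interval containing $\alpha$.
- *A non-credulous Bob reports $q$.* With the updated $y$, the point $x+y$ is the projection of $q$ onto $[x-1,x+1]$. This interval contains $x+\beta$ and avoids $(1,2)$, so he loses at least $(y-\beta)^2$. Alice reports $\alpha+y$, which reveals $\alpha$ and leaves him non-credulous. His next gain is $(y-\beta)^2$.

A credulous Bob's report affects no later report or belief, so truthfulness is optimal for him too. The profile is therefore a PBE.

**The remaining markets.** A market with one trader is trivial. Otherwise one trader holds a single signal, and a later arrival holds both. Let the latter always report $\alpha+\beta$. After each of his reports, let the former adopt the nearest mean compatible with her own signal. She always reports her current mean.

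Her reports do not affect his, so she is best-responding. Her responses never lower the expected score given $(\alpha,\beta)$, so he cannot improve on truthfulness. This is again an all-rush PBE.

### Example B.3: strict, strong complements without delay

Let $G(x)=2x^6-15x^4+70x^2$. Then $G''(x)=60(x^2-\frac32)^2+5>0$, and
$$F_1(x)=30(x^4-2x^2)+\text{const},\qquad F_5(x)=750(x^4+22x^2)+\text{const}.$$
On $[-5,5]$, the function $F_1$ is largest exactly at $\pm5$. On $[-1,1]$, the function $F_5$ is largest exactly at $\pm1$. So the signals are strict, strong complements. However, $F_1$ is smallest at $\pm1$ rather than at $0$.

**Strategies and beliefs.** Alice holds $\alpha$, Bob holds $\beta$, and the order is Alice, Bob, Alice. Alice opens with $\operatorname{sign}(\alpha)$ with probability $\frac35$, and with $-\operatorname{sign}(\alpha)$ otherwise. Her opening report thus equals the posterior mean of $\alpha$ given that report.

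After any opening $q$, Bob's mean for $\alpha$ is the minimizer $x\in[-5,5]$ of the strictly convex function
$$\varphi_q(u)=\tfrac12\big[G(u+1)+G(u-1)\big]-S(q,u).$$
He reports $x+\beta$. For $q=\pm1$ we have $\varphi_q'(q)=F_1'(q)=0$, so $x=q$, as Bayes' rule requires. Alice reads $\beta$ from his report and closes at $\alpha+\beta$. After an unexpected report she keeps her prior on $\beta$ and closes at $\alpha$.

**Optimality.** Both final reports are truthful, so only the opening needs checking. Given $\alpha$, the traders' total expected earnings do not depend on $q$. Bob's share is
$$\varphi_q(x)+\varphi_q'(x)(\alpha-x)\ \ge\ \varphi_q(x)\ \ge\ F_1(x)\ \ge\ F_1(1).$$
The first inequality holds because $x$ minimizes $\varphi_q$ on an interval containing $\alpha$. The second holds because $S(q,x)\le G(x)$. All three are equalities for $q=\pm1$, so both of Alice's prescribed openings are optimal.

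This is a legible PBE in which Alice reveals information before Bob's last turn. It is not all-delay.
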